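\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rigid Origami with Many Vertices: Conditions and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an intrinsic necessary and sufficient condition for a crease pattern with any number of vertices to fold rigidly with prescribed mountains and valleys. It is valid for every generic pattern, and for every triangulated pattern if the creases must start folding at non-zero speeds. For one vertex it is the bird's foot condition of Abel et al. We also describe all small foldings of a triangulated pattern, prove the branch count observed by Chen and Santangelo, and classify the generic triangulated patterns that fold when no assignment is given. For arbitrary patterns with an assignment, we show that rigid foldability is $\exists\R$-complete.
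\end{abstract}

\section{Introduction}

A rigid origami is a sheet that bends only along its creases. The first question about such a mechanism is whether it can leave the unfolded state with each crease folding in a prescribed direction. Abel et al.\ \cite{Abel} answered this for a single vertex. It folds if and only if it contains a \emph{bird's foot}: three creases of one parity that lie in no closed half-plane, or four that form two crossing lines, together with a crease of the other parity. They asked for a corresponding result for many vertices.

Demaine et al.\ \cite{Zero} showed that foldability to second order is expressed by a \emph{zero-area reciprocal diagram}. They proved that such a diagram gives a true motion for a single vertex and for patterns of flat-foldable degree 4 vertices, although it does not do so in general. Chen and Santangelo \cite{CS} studied the second-order equations of triangulated patterns. They found numerically that the solutions for a triangulated quadrilateral are indexed by the ways of popping each vertex up or down, and proved the resulting count for a special family. They left open both the general count and whether the solutions extend to motions. Akitaya et al.\ \cite{NP} proved that rigid foldability is NP-hard (weakly, if all creases must be used). The difficulty in their patterns lies in choosing the mountains and valleys, so their result does not cover the case where these are given.

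In this paper we prove that the zero-area condition characterizes rigid foldability for almost every crease pattern of every combinatorial type, and foldability at non-zero speeds for all triangulated patterns (Theorem~\ref{main}). The reason is that a true folding of one pattern is exactly a second-order folding of a nearby pattern. We then answer the two questions of Chen and Santangelo, and obtain a combinatorial criterion for generic triangulated patterns with no assignment (Theorems~\ref{pop} and~\ref{unassigned}).

One would like a test that is as quick as the bird's foot and has no exceptional patterns. We show that there is none unless $\mathrm{P}=\mathrm{NP}$. Even with the assignment given and the paper a rectangle, the problem is as hard as solving systems of real polynomial equations (Theorem~\ref{hard}).

\section{Rigid Folding Model}

The \emph{paper} is a simple polygon $A\subset\R^2$. A \emph{crease pattern} $C$ is a straight-line plane graph that contains $\partial A$ and cuts $A$ into simple polygons, its \emph{faces}. The edges not on $\partial A$ are the \emph{creases}. There are $n$ interior vertices and $b$ boundary vertices. We write $p=(p_v)$ for their positions, and $C_q$ for the same plane graph drawn with positions $q$. The pattern is \emph{triangulated} if each face has three vertices. It is \emph{generic} if the coordinates of $p$ are algebraically independent over $\Q$, which excludes only a set of measure zero.

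A \emph{folding} is a continuous injection $f:A\to\R^3$ that is an isometry on each face. We keep one face $F_0$ fixed. A folding is \emph{small} if it is close to the unfolded state, in which case injectivity is automatic. The \emph{folding angle} $\theta_e$ of a crease $e$ is positive for a valley and negative for a mountain. Accordingly, a \emph{mountain-valley (MV) assignment} $\mu$ gives a sign to each crease.

The pair $(C,\mu)$ is \emph{rigidly foldable} if there is a continuous family of foldings $f_t$, with $f_0$ unfolded, in which every $\theta_e(t)$ has sign $\mu(e)$ for $t>0$. It is rigidly foldable \emph{at non-zero speeds} if, moreover, the derivatives $\theta_e'(0)$ exist and are all non-zero.

\section{Conditions for a Pattern to Fold Rigidly}

Give each crease $e$ a real weight $\rho_e$. At an interior vertex $v$, let $e_1,e_2,\dots$ be the unit vectors along the creases in counterclockwise order, and let $\rho_1,\rho_2,\dots$ be their weights. Following \cite{Zero}, we call $\rho$ a \emph{zero-area diagram}, or just a \emph{diagram}, if at every interior vertex
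\begin{equation}\label{diag}
\sum_i\rho_ie_i=0
\qquad\text{and}\qquad
K_v:=\frac12\sum_{i<j}\rho_i\rho_j\det(e_i,e_j)=0 .
\end{equation}
That is, the vectors $\rho_ie_i$ form a closed polygon of signed area zero. Only the directions of the unfolded creases enter this condition.

A \emph{lift} is a continuous function $h:A\to\R$ that is affine on each face. Let $J$ be the counterclockwise quarter turn. As we cross the $i$th crease at $v$, the gradient of $h$ changes from $g_{i-1}$ to $g_i=g_{i-1}+\rho_iJe_i$, which defines a weight $\rho_i$. Since $A$ is simply connected, this identifies lifts modulo affine functions with solutions of the linear equations in \eqref{diag}. In these terms
\begin{equation}\label{area}
K_v(h)=\frac12\sum_i\det(g_{i-1},g_i).
\end{equation}
A \emph{zero-area lift} is one with $K_v(h)=0$ at every interior vertex.

\subsection{Main theorem}

\begin{theorem}\label{main}
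For a generic crease pattern $C$ and any MV assignment $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(C,\mu)$ is rigidly foldable.
\item[(ii)] $(C,\mu)$ is rigidly foldable at non-zero speeds.
\item[(iii)] $C$ has a zero-area diagram with signs $\mu$.
\end{enumerate}
For a triangulated pattern, generic or not, (ii) and (iii) are equivalent.
\end{theorem}

We begin with the known meaning of the zero-area condition: the stretching caused by a lift can be cancelled by a horizontal displacement.

\begin{lemma}\label{shift}
Let $h$ be a lift that vanishes on $F_0$. It is a zero-area lift if and only if there is a continuous map $w:A\to\R^2$, affine on each face and zero on $F_0$, with
\begin{equation}\label{strain}
2(Dw+Dw^T)=\nabla h\,\nabla h^T .
\end{equation}
The map $w$ is unique. Its vertex values are quadratic in $h$ and analytic in the vertex positions.
\end{lemma}

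\begin{proof}
On a face with gradient $g$, equation \eqref{strain} says that $4Dw=gg^T+sJ$ for some number $s$. Let a neighboring face, across a crease with direction $e$, have data $g'=g+\rho Je$ and $s'$. The two matrices agree on $e$ exactly when
\[
s'-s=-\rho\,(g\cdot e)=-\det(g,g').
\]
By \eqref{area}, such numbers $s$ can be chosen consistently if and only if every $K_v$ vanishes. We then obtain $s$, and after it $w$, by integrating from $F_0$.
\end{proof}

The next lemma is the basis of the paper. It is a variant of the averaging trick of rigidity theory (see \cite{CW}), in which we average only the horizontal coordinates.

\begin{lemma}\label{avg}
The small foldings of $C=C_p$ correspond bijectively to the pairs $(q,h)$ in which $q$ is near $p$, $h$ is a small zero-area lift of $C_q$ vanishing on $F_0$, and
\begin{equation}\label{match}
q_v+w(q_v)=p_v\quad\text{for every vertex }v .
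\end{equation}
The folded vertex $v$ has height $h(q_v)$, and $\theta_e=(1+o(1))\rho_e$ for every crease as $h\to0$.
\end{lemma}

\begin{proof}
Equation \eqref{strain} is the same as
\[
(I+Dw)^T(I+Dw)=(I-Dw)^T(I-Dw)+\nabla h\,\nabla h^T .
\]
Given $(q,h)$, the map $\id+w$ takes $C_q$ onto $C_p$. By this identity, $f=(\id-w,h)\circ(\id+w)^{-1}$ is an isometry on each face.

Conversely, write a small folding as $f=(u,z)$ with $u:A\to\R^2$. The map $m=(\id+u)/2$ is a homeomorphism from $C_p$ onto a nearby pattern $C_q$, affine on each face. Then $h=z\circ m^{-1}$ and $w=\frac12(\id-u)\circ m^{-1}$ satisfy the identity above and \eqref{match}. The two constructions are inverse to each other.

Finally, $f(A)$ is the graph of a function with gradient $(I-Dw^T)^{-1}\nabla h$. By the proof of Lemma~\ref{shift}, $Dw$ jumps by $O(\|h\|\,|\rho_e|)$ across $e$. So this gradient jumps by $\rho_e(Je+o(1))$, which gives the folding angle.
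\end{proof}

\begin{lemma}\label{persist}
Suppose that a diagram $\rho$ of $C$ extends to an analytic family of diagrams of $C_q$, for all $q$ near $p$. Then there is an analytic family of foldings $f_t$ of $C$, for small $|t|$, with $f_0$ unfolded and $\theta_e'(0)=\rho_e$.
\end{lemma}

\begin{proof}
Let $h_q$ be the corresponding lifts, and let $W(q)$ list the vertex values of their maps $w$. For the lift $th_q$, condition \eqref{match} reads $q+t^2W(q)=p$. The implicit function theorem gives an analytic solution $q(t)=p+O(t^2)$. Now apply Lemma~\ref{avg}.
\end{proof}

For triangulated patterns we need to know more about the quadratic forms $K_v$. Their signature is due to Kapovich and Millson \cite{KM}; see also \cite{CS}.

\begin{lemma}\label{lorentz}
We have $K_v=T_v^2-N_v^2$, where $T_v=(4\pi)^{-1/2}\sum_i\rho_i$ and $N_v$ is a Euclidean seminorm that vanishes exactly when $h$ is affine near $v$. If near $v$ the function $h$ vanishes outside a sector of angle $\alpha\le\pi$, then $K_v(h)\le0$. The inequality is strict if $\alpha<\pi$ and $h$ is not identically zero near $v$.
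\end{lemma}

\begin{proof}
Let $\eta(\phi)$ be the derivative of $h$ at $v$ in the direction of angle $\phi$, and let $\phi_i$ be the angle of $e_i$. Then $\eta+\eta''=\sum_i\rho_i\delta_{\phi_i}$ and $\det(g_{i-1},g_i)=\rho_i\eta(\phi_i)$. Writing $\eta=a_0+\sum_{j\ge1}(a_j\cos j\phi+b_j\sin j\phi)$, we get
\[
K_v=\frac12\int_0^{2\pi}(\eta^2-\eta'^2)
=\pi a_0^2-\frac\pi2\sum_{j\ge2}(j^2-1)(a_j^2+b_j^2),
\]
and $2\pi a_0=\sum_i\rho_i$. If the last sum in the display vanishes, then $\eta+\eta''$ is constant, so every $\rho_i$ is zero. The claims about sectors follow from Wirtinger's inequality $\int\eta'^2\ge(\pi/\alpha)^2\int\eta^2$.
\end{proof}

The case $K_v=0$ of the following lemma goes back to Connelly \cite{Con}. Allowing an inequality will let us apply it to the difference of two solutions.

\begin{lemma}\label{max}
Let $A$ be convex. A lift $h$ that vanishes on $\partial A$ and has $K_v(h)\le0$ at every interior vertex is zero.
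\end{lemma}

\begin{proof}
Extend $h$ by zero to the plane, so that $K_v$ is defined at the boundary vertices too. There $K_v\le0$, by Lemma~\ref{lorentz}. Each edge contributes opposite terms to \eqref{area} at its two ends, so the sum of all the $K_v$ is zero. Hence each is zero. But if $h\ne0$, a corner of the convex hull of its support has $K_v<0$, again by Lemma~\ref{lorentz}.
\end{proof}

When $C$ is triangulated, a lift can take arbitrary values at the vertices. The lifts vanishing on $F_0$ thus form a space $L$ of dimension $n+b-3$, which we identify with the space of their vertex values.

\begin{lemma}\label{control}
If $C$ is triangulated, there is a linear map $P:L\to\R^{b-3}$ with the following property. If $Pk=0$ and $K_v(k)\le0$ at every interior vertex, then $k=0$.
\end{lemma}

\begin{proof}
Extend $C$ to a triangulation of the convex hull of $A$ without adding vertices. Every lift $k$ extends with it. For each boundary vertex $v$ of $A$, record $k(v)$ if $v$ is on the boundary of the hull, and record $T_v(k)$ otherwise. Let $Pk$ be this vector in $\R^b$, taken modulo the three-dimensional space of records of affine functions. If $Pk=0$, we can subtract an affine function to make the record zero. Since $T_v(k)=0$ implies $K_v(k)\le0$, Lemma~\ref{max} applies to the hull. So $k$ is affine, and hence zero.
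\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For every pattern, (ii) implies (i). It also implies (iii): divide the weights that Lemma~\ref{avg} attaches to $f_t$ by $t$, and let $t\to0$.

Let $C$ be generic, and let $S$ be the set of $q$ for which $C_q$ is a crease pattern having a diagram with signs $\mu$. This set is semialgebraic and defined over $\Q$. We use three standard facts about semialgebraic sets and maps defined over $\Q$ \cite{BCR}. The boundary of such a set lies in the zero set of a non-zero rational polynomial. Such a family of non-empty sets has a semialgebraic choice function defined over $\Q$. Such a function is analytic outside the zero set of a non-zero rational polynomial.

If (i) holds, then Lemma~\ref{avg} puts $p$ in the closure of $S$. Being generic, $p$ is not on the boundary of $S$, so (iii) holds. If (iii) holds, then $p$ is interior to $S$ for the same reason. A semialgebraic choice of a diagram with signs $\mu$ for each $q\in S$ is analytic near $p$, so Lemma~\ref{persist} gives (ii).

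Now let $C$ be triangulated, and let $h\in L$ be a zero-area lift with signs $\mu$. Then $|T_v(h)|=N_v(h)>0$ at each interior vertex. Suppose that $k\in L$ is annihilated by $P$ and by the differentials of all the $K_v$ at $h$. By the Cauchy--Schwarz inequality, $|T_v(h)T_v(k)|\le N_v(h)N_v(k)$. Hence $K_v(k)\le0$, and $k=0$ by Lemma~\ref{control}. Counting dimensions, the $n$ differentials are independent. So the equations $K_v=0$ can be solved analytically as the vertices move, and Lemma~\ref{persist} gives (ii).
\end{proof}

To recover the bird's foot, take one vertex with three or four valleys arranged as in the introduction, and a mountain $c$. Positive weights on these valleys give a convex polygon, with $K_v>0$. A negative weight on $c$ and positive weights on the two of them that enclose $c$ give a clockwise triangle, with $K_v<0$. Both closed polygons can be perturbed to have signs $\mu$ on all creases, and the segment between the two weightings then contains a diagram. Conversely, a diagram gives a motion, and so a bird's foot by \cite{Abel}.

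The same lemmas describe all small foldings of a triangulated pattern. A vertex \emph{pops down} if its folding angles have positive sum, and \emph{pops up} if they have negative sum. By the Gauss--Bonnet formula this is the definition used in \cite{CS}. A \emph{popping} is a choice of a sign $\sigma_v$ for this sum at each interior vertex.

\begin{theorem}\label{pop}
Let $C$ be triangulated and let $\sigma$ be any popping. Near the unfolded state, the foldings in which each interior vertex is unfolded or pops according to $\sigma$ form a topological manifold of dimension $b-3$. The map $P$, applied to the vertex heights, is a coordinate chart. These $2^n$ manifolds contain all small foldings.
\end{theorem}

For convex paper, then, the popping and the small boundary heights (modulo affine functions) can be prescribed freely, and they determine the folding.

\begin{proof}
Define $\Phi_q:L\to\R^n\times\R^{b-3}$ by
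\[
\Phi_q(h)=\big((T_v(h)-\sigma_vN_v(h))_v,\ Ph\big),
\]
where $T_v$ and $N_v$ are computed on $C_q$. For $k=h-h'$ the triangle inequality gives
\begin{equation}\label{lip}
\|\Phi_q(h)-\Phi_q(h')\|_1\ \ge\ \|Pk\|_1+\sum_v\max\{|T_v(k)|-N_v(k),0\}\ \ge\ c\|k\| .
\end{equation}
Here $c>0$ exists, uniformly for $q$ near $p$, by Lemma~\ref{control} and compactness of the unit sphere. By invariance of domain, $\Phi_q$ is a homeomorphism. Also $N_v^2$ has constant rank and is analytic in $q$, so $\Phi_q(h)-\Phi_{q'}(h)=O(\|q-q'\|\,\|h\|)$.

Integrating along fixed paths in Lemma~\ref{shift} defines the vertex values of $w$ for every $h\in L$. Then \eqref{match} has a unique solution $q(h)=p+O(\|h\|^2)$ near $p$, analytic in $h$. By the two estimates above, $\Psi(h)=\Phi_{q(h)}(h)$ satisfies $\|\Psi(h)-\Psi(h')\|_1\ge\frac c2\|h-h'\|$ near $0$. So $\Psi$ is a homeomorphism between neighborhoods of $0$.

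By Lemma~\ref{avg}, the set $\Psi^{-1}(\{0\}\times\R^{b-3})$ consists of the small foldings with $\sigma_vT_v\ge0$ for all $v$. When $K_v=0$, the number $|T_v|=N_v$ is at least a fixed multiple of $\max_i|\rho_i|$. Hence either $v$ is unfolded, or the sum of its folding angles has the sign of $T_v$.
\end{proof}

\subsection{Patterns without a MV assignment}

A \emph{separating triangle} is a 3-cycle of $C$ with a vertex inside it.

\begin{theorem}\label{unassigned}
Let $C$ be a generic triangulated pattern with at least one crease. Some MV assignment on $C$ is rigidly foldable if and only if $C$ has no separating triangle. In that case every popping occurs in a motion that uses all the creases.

If $b=4$ and $n'$ vertices lie inside separating triangles, then the small foldings form exactly $2^{n-n'}$ analytic curves through the unfolded state, with distinct tangents.
\end{theorem}

The last statement is the count observed in \cite{CS}.

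\begin{proof}
A zero-area lift is affine inside a separating triangle, by Lemma~\ref{max}. By Lemma~\ref{avg}, no crease there is used in a small folding. This proves necessity, and lets us delete the interiors of these triangles. Assume from now on that there are none.

Let $X_\sigma$ be the set of all lifts with $T_v=\sigma_vN_v$ at every interior vertex. Since $\Phi_p$ is a homeomorphism, $X_\sigma$ is homeomorphic to $\R^b$. We claim that the lifts with no zero weight are dense in it.

\medskip
\emph{Step 1: changing the drawing.} We allow complex lifts, given by complex affine functions on the faces that agree at common vertices. On any convex crease pattern, a complex zero-area lift $h'+ih''$ with real boundary values is real. Indeed, $K_v(h')=K_v(h'')$, and $h',h''$ are orthogonal for $K_v$. This form is not positive definite on any plane, so $K_v(h'')\le0$, and Lemma~\ref{max} gives $h''=0$.

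By \eqref{area}, being a zero-area lift is a polynomial condition over $\Q$ on the vertex positions and the affine functions. So is the vanishing of a given weight. Both conditions are preserved by field automorphisms of $\mathbb{C}$, and these carry any algebraically independent tuple to any other of the same length. Moreover, every triangulated disk has a straight-line drawing with strictly convex boundary \cite{Tutte}, which we can perturb to be generic.

It follows that on $C$, as on a convex drawing, the only complex zero-area lift with zero boundary values is $0$. Hence only finitely many have any given boundary values $\beta$. Otherwise they would form an unbounded variety, and rescaling would give a non-zero limit with $\beta=0$. A finite-to-one semialgebraic map preserves dimension. So every non-empty open subset of $X_\sigma$ contains a lift $h$ for which $(p,\beta)$ is algebraically independent. We show that this $h$ has no zero weight. After applying an automorphism that fixes $\beta$, we may assume that $A$ is convex.

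\medskip
\emph{Step 2: erasing creases.} Suppose that some weight is zero. Erase all such creases, and any isolated vertices, to get a graph $C'$. At an interior vertex of $C'$, no angle exceeds $\pi$, by Lemma~\ref{lorentz}, and none equals $\pi$, by genericity. So the faces of $C'$ are strictly convex. As there is no separating triangle, one face $F$ has at least four corners. As $\beta$ is generic, some corner $v$ of $F$ is an interior vertex.

By Step 1, every generic drawing of $C'$ with convex boundary also has a real zero-area lift with no zero weight, and so has no reflex angle. We get a contradiction by constructing a drawing that has one.

\medskip
\emph{Step 3: a reflex angle.} Let $uv$ be a side of $F$, and let $F'$ be the face of $C'$ across it. Contract $uv$ in $C$. The result is a triangulated disk, because there is no separating triangle. Draw it with convex boundary and no three vertices collinear. Then put $v$ back at a very small distance from $u$, in a direction $\phi$. Each of the two triangles on $uv$ is correctly oriented for a half-circle of directions, and these half-circles overlap. So some $\phi$ gives a drawing of $C$, and hence of $C'$. If $C'$ has a reflex angle there, we are done.

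Otherwise rotate $\phi$. The faces of $C'$ other than $F$ and $F'$ stay convex. The face $F$ stays convex on an arc of directions shorter than a half-circle. Just past either end it is a simple polygon with one reflex angle. The same holds for $F'$ unless it is a triangle, in which case it stays correctly oriented on a half-circle. The two arcs overlap. They have no common endpoint, since $F$ and $F'$ share only the corners $u$ and $v$. So we can leave the arc of a non-triangular face while staying in the other arc. A generic perturbation of this drawing gives the contradiction, and the claim follows.

\medskip
By the proof of Theorem~\ref{main}, each lift in $X_\sigma$ with no zero weight is tangent to an analytic motion. For small $t>0$ this motion has popping $\sigma$ and uses all the creases. If $b=4$, then $X_\sigma\cap L$ consists of two rays, one for each sign of $P$. By the claim, neither has a zero weight, so different poppings give different rays. The $2^{n+1}$ rays form $2^n$ lines, each tangent to an analytic curve of foldings. By Theorem~\ref{pop} there are no other small foldings.
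\end{proof}

\section{Complexity of Rigid Foldability}

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities over $\Q$ has a real solution. It contains NP.

\begin{theorem}\label{hard}
Given a crease pattern $C$ with rational coordinates and a MV assignment $\mu$, it is $\exists\R$-complete to decide whether $(C,\mu)$ is rigidly foldable, even if the paper is a rectangle. The same holds for condition (iii) of Theorem~\ref{main}.
\end{theorem}

Our pattern will have two parts. A stack of mirror-image \emph{blocks} makes exact copies of a list of variables. A vertical line of creases, the \emph{probe}, runs past these copies and computes with them. At each vertex we choose three consecutive creases, no two of them parallel, as \emph{outputs}. The others are \emph{inputs}.

\begin{lemma}\label{out}
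In a small folding of one vertex, and also in a solution of \eqref{diag} at one vertex, the inputs and the sign of the middle output determine the outputs. In \eqref{diag}, zero inputs force zero outputs, and the Jacobian with respect to the outputs is invertible if the middle output is non-zero.
\end{lemma}

\begin{proof}
In a folding, the inputs fix the positions of the first and third outputs. The middle one makes given angles with both. It therefore has at most two positions, which are mirror images and have opposite folding angles.

For \eqref{diag}, number the outputs $1,2,3$ and write $e_2=\alpha e_1+\beta e_3$. The linear equation says that $\rho_1+\alpha\rho_2$ and $\rho_3+\beta\rho_2$ are given linear functions of the inputs. Then $K_v$ is a quadratic form in the inputs minus $\frac12\alpha\beta\det(e_1,e_3)\rho_2^2$, and this coefficient is non-zero.
\end{proof}

This lemma also shows that Theorem~\ref{main} needs some hypothesis (compare \cite{Zero}). Take an equilateral triangle of creases, with two more creases at each corner placed with threefold symmetry. At one corner let the vectors $2\rho_ie_i$ be
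\[
(\sqrt3,-1),\quad(\sqrt3,1),\quad(0,-1),\quad(-2\sqrt3,1),
\]
where the first two creases are sides of the triangle and only $\rho_3$ is negative. This is a diagram. By Lemmas~\ref{persist} and~\ref{out}, in a small folding with its signs the angle at each side is the same increasing function of the angle at the previous side. So all three angles equal some $\theta>0$. The cosine of the angle between the two outer creases at a corner is then a polynomial of degree exactly two in $\cos\theta$. It cannot keep its unfolded value for small $\theta>0$, so this assignment is not rigidly foldable.

We will use one consequence of singly exponential quantifier elimination \cite[Ch.~14]{BPR}.
\begin{quote}
$(*)$ If a non-empty subset of $[0,\infty)$ is defined by an existential formula in polynomials of bounded degree, then its infimum is zero or exceeds $2^{-2^r}$, where $r$ is a fixed polynomial in the length of the formula.
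\end{quote}
The next lemma is a standard application of it (compare \cite{SS}).

\begin{lemma}\label{gap}
Consider systems in $a\in\R^d$ that consist of inequalities $\ell(a)>0$ with $\ell$ affine, including $-1<a_i<1$, and inequalities $\pm(\ell(a)-a_i^2)>0$ with $\ell$ linear, all with rational coefficients. It is $\exists\R$-hard to distinguish solvable systems from those that remain unsolvable when every $>$ is relaxed to $\ge$.
\end{lemma}

\begin{proof}
Solving equations $x=1$, $x+y=z$ and $xy=1$ with all variables in $[\frac12,2]$ is $\exists\R$-hard \cite{AAM}. Use $2xy=(x+y)^2-x^2-y^2$, add variables for the sums and squares, and scale all variables down. We get equations $E_j=0$ of the forms $\ell=0$ and $\ell-a_i^2=0$, to be solved in a closed box on which all $|a_i|<1$. If there is no solution, then $\max_j|E_j|>2^{-2^r}$ on the box, by $(*)$. Now ask for a point of the open box, and new variables $\epsilon_0,\dots,\epsilon_r$, with $0<\epsilon_0<\frac12$, $0<\epsilon_{i+1}<\epsilon_i^2$ and $|E_j|<\epsilon_r$.
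\end{proof}

\subsection{Copying variables}

The \emph{flux} of a crease with slope $s$ and weight $\rho$ is $\rho/\sqrt{1+s^2}$. Consider a vertex with vertical creases of weight $c$ below it and $c'$ above it. Let its left creases have slopes $s_1<s_2$ and fluxes $\xi_1,\xi_2$. Let its right creases have slopes $t_1<t_2$ and fluxes $\zeta_1,\zeta_2$. A missing crease has weight zero. Then \eqref{diag} becomes
\begin{equation}\label{flux}
\begin{gathered}
\xi_1+\xi_2=\zeta_1+\zeta_2=:X,\qquad
c'-c=\xi_1s_1+\xi_2s_2-\zeta_1t_1-\zeta_2t_2,\\
X(c+c')+\xi_1\xi_2(s_2-s_1)+\zeta_1\zeta_2(t_2-t_1)=0 .
\end{gathered}
\end{equation}

Put $Y_{\pm m}=\pm m(m+1)(m+2)/3$ for $m\ge0$. A \emph{block} fills the horizontal strip between heights $\pm(Y_d+1)$ and has vertical creases along $x=-1,0,\dots,d-1$. Its vertices are $(-1,0)$ and
\[
v_{j,m}=(j,Y_m),\qquad 0\le j<d,\quad |m|\le j,\quad m\equiv j\pmod 2 .
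\]
From $v_{j,m}$ two creases run toward $(j+1,Y_{m\pm1})$. From $(-1,0)$ one crease runs to $v_{0,0}$, and one of slope $1$ runs to the left edge $x=-2$ of the paper. The $2d$ creases that leave the line $x=d-1$ to the right are the \emph{exits}. Call their fluxes $y_1,\dots,y_{2d}$, starting from the bottom.

The block has the following \emph{reference} weights. Every vertical crease has weight $-1$, except that the one above $(-1,0)$ has weight $1$. The other two creases at $(-1,0)$ have flux $2$. For $m\ge1$, the crease running toward $(m,Y_{\pm m})$ has flux $1/m$. Every remaining crease, of slope $s$ say, has flux $1/|s|$.

These weights satisfy \eqref{flux}. This is immediate at $(-1,0)$ and at $v_{0,0}$. At $v_{m,m}$ with $m\ge1$, the left slope is $m(m+1)$ and the right slopes are $-m(m+1)$ and $(m+1)(m+2)$. The three equations read
\[
\frac1m=\frac1{m(m+1)}+\frac1{m+1},\qquad 0=(m+1)+1-(m+2),\qquad -\frac2m+\frac2m=0 .
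\]
The vertex $v_{m,-m}$ is symmetric. Any other vertex has left slopes $-t,t'$ and right slopes $-t',t$ for some $t,t'>0$. There $X=1/t+1/t'$, and the last equation reads $-2X+X+X=0$.

We stack blocks so that each is the mirror image of the one below, with the vertical creases continuing from one to the next. Labels and reference weights are reflected too. On the blocks, $\mu$ is the sign of the reference weight. In particular, all exits are valleys.

\begin{lemma}\label{copy}
In a small folding with signs $\mu$, corresponding creases of all blocks have equal angles. In a diagram with signs $\mu$ they have equal weights. Near the reference, the diagrams of one block form a manifold on which $y_1$ and $d$ other exit fluxes are coordinates.
\end{lemma}

\begin{proof}
At a vertex on $x=-1$, let the crease below be the only input. At the other vertices, let the outputs be the two right creases and the crease above. Apply Lemma~\ref{out} line by line from the left, going up each line. It shows that the state of a block is determined by its $d+1$ lowest vertical creases. The reflected state of the block below has the same signs and agrees on these creases. This proves the first two claims.

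Lemma~\ref{out} also shows that the diagrams of a block near the reference form a manifold of dimension $d+1$. Suppose that a tangent vector at the reference vanishes on the right creases of some vertical line. At a vertex with one left crease, it vanishes on all creases, by \eqref{flux} and $X\ne0$. This covers the lowest and highest vertices of the line. For the others, go upward and apply Lemma~\ref{out} with the crease above and the two left creases as outputs. By induction from right to left, a tangent vector that vanishes on the exits is zero. So the differentials of the $y_k$ span the cotangent space. That of $y_1$ is non-zero, as we see by scaling the diagram, and we extend it to a basis.
\end{proof}

Divide each of the $d$ other coordinates by $y_1$ and subtract the reference value of this ratio. Call the results $z_1,\dots,z_d$. These are our variables.

\subsection{Computing along a line}

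The probe lies on $x=d-\frac12$. Just before each exit reaches it, we split the exit into five creases. A crease of slope $s$ and flux $y$ can end in three right creases, of slopes $s+t_i$ with $t_1<t_2<t_3$ and fluxes $\lambda_iy$, provided that
\[
\sum_i\lambda_i=1,\qquad\sum_i\lambda_it_i=0,\qquad\sum_{i<j}\lambda_i\lambda_j(t_j-t_i)=0 .
\]
First use $t=(-30,50,60)$ and $\lambda=(\frac12,\frac32,-1)$. Then split the third crease using $t=(-6,-5,3)$ and $\lambda=(-1,\frac32,\frac12)$. Five creases reach the probe, with fluxes
\[
\tfrac12y,\quad\tfrac32y,\quad y,\quad-\tfrac32y,\quad-\tfrac12y
\]
from bottom to top. Let $\mu$ record the signs for $y>0$. We say that weights have \emph{weak signs} $\mu$ if each is zero or has sign $\mu$. By Lemma~\ref{out}, weak signs force these five fluxes.

Suppose that a crease of slope $s$ and flux $\lambda y$ ends on the probe, and let $\varepsilon$ be the sign of $\lambda$. Choose rational parameters $k$ and $\gamma\ne0$. Draw two creases from this vertex to the right edge of the paper, with slopes $t_1=s+2k/\lambda$ and $t_2=t_1+2\gamma^2/|\lambda|$. These and the crease above are the outputs. For $y>0$, the solutions of \eqref{flux} are parameterized by $u\in\R$:
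\begin{equation}\label{gate}
\zeta_2=\frac{u}{\gamma}\lambda y,\quad
\zeta_1=\frac{\gamma-u}{\gamma}\lambda y,\quad
\frac cy=k+\varepsilon u^2,\quad
\frac{c'}y=k'+\varepsilon(u-\gamma)^2,
\end{equation}
where $k'=-k-\varepsilon\gamma^2$. For $y=0$ the only solutions have $\zeta_1=\zeta_2=0$ and $c'=c$.

We \emph{chain} two consecutive vertices with the same $\varepsilon$ by using $k'$ as the parameter $k$ of the second. The variable $u$ of the second is then $\pm(u-\gamma)$. By \eqref{gate}, the MV assignment prescribes the sign of this variable and the sign of $u-\gamma$. We make the two signs agree, so that weak signs force the value $u-\gamma$.

For each exit we chain the first three vertices, with parameters $\gamma_1,\gamma_2,\gamma_3$. They change $c/y$ by
\[
k+u^2\ \longmapsto\ (-k-\gamma_1^2+\gamma_2^2-\gamma_3^2)+(u-\gamma_1-\gamma_2-\gamma_3)^2 .
\]
We also chain the last two, with $\gamma=1$ and $\gamma=-1$, so that together they leave $c$ unchanged. We call the whole arrangement a \emph{gadget}. It is designed for a given reference value $r_0$ of the incoming ratio $c/y$. Let $M$ be a large integer. There are three kinds.

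\begin{itemize}
\item \emph{Add}: $c\mapsto c+\kappa y$, for any rational $\kappa$. Take $k=r_0-M^2$, $g=k+\kappa/2$ and $(\gamma_i)=(1,-1-g,g)$. The successive reference values of $u$ are $M$, $M-1$, $M+g$, $M$. The two intermediate values of $c/y$ are asymptotic to $2M^2$ and $-2M^3$.
\item \emph{Root}: $c\mapsto(\sqrt c+\sqrt y)^2$, with $r_0=1$. Take $k=0$ and $(\gamma_i)=-\frac1{12}(3,5,4)$. The reference values of $u$ are $1,\frac54,\frac53,2$, and the intermediate values of $c/y$ are $\frac32$ and $\frac83$.
\item \emph{Unroot}: $c\mapsto(\sqrt c-\sqrt y)^2$, with $r_0=4$. Take $k=0$ and $(\gamma_i)=\frac1{12}(4,5,3)$. The reference values are those of Root in reverse order.
\end{itemize}

For the last two vertices, choose $k$ so that the reference values of $u$ are $M$, $M-1$, $M$. The intermediate value of $c/y$ is then asymptotic to $-2M^2$. Thus, once $M$ is large compared with $|r_0|$ and $|\kappa|$, all right creases and inner probe creases of a gadget have non-zero reference weights. Their signs define $\mu$. Every solution with weak signs $\mu$ performs the stated operation, for Add even when $y=0$. Conversely, every input $(c,y)$ near the reference extends to a solution with signs $\mu$ on these creases.

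\begin{proof}[Proof of Theorem~\ref{hard}]
Condition (iii) is plainly in $\exists\R$. For rigid foldability, describe a folding by the rigid motions of its faces, ignoring injectivity. Those with signs $\mu$ form a semialgebraic set given by polynomially many conditions of bounded degree. By the curve selection lemma \cite{BCR}, $(C,\mu)$ is rigidly foldable exactly when the unfolded state is in the closure of this set. By $(*)$, it is enough to ask for a point within distance $2^{-2^r}$, and this number can be written with $r$ squarings. So the problem is in $\exists\R$.

\medskip
\emph{The pattern.} Take a system as in Lemma~\ref{gap}, and let $\delta\in(0,1)$ be a rational number to be fixed below. We regard $R=c/y_1$ as a register and run a program on it, one instruction per block. In that block one exit carries the instruction, and all other exits carry Add with $\kappa=0$. Root and Unroot always use $y_1$. The probe begins at its lowest vertex, so $c$ starts at $0$.

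We can add to $R$ any affine function of the ratios $y_k/y_1$, one term at a time. In doing so we first add a large multiple of $y_1$ to $c$, and subtract it last, so that the intermediate reference values of $R$ are at least $1$. To \emph{test} the sign of $R$, we give that sign to the probe creases between gadgets that carry the current value. The program sets $R=1$ and then does the following, restoring $R=1$ after each test.
\begin{enumerate}
\item Set $R=B-\sum_ky_k/y_1$, with $B$ chosen to make the reference value $1$. Test that $R>0$.
\item For each inequality $\ell(a)>0$, set $R=\delta\,\ell(z/\delta)$ and test that $R>0$.
\item For each inequality $\pm(\ell(a)-a_i^2)>0$, set $R=U:=1+2z_i+\delta\,\ell(z)$. Apply Root and add $-U-3-2z_i$, which gives
\[
R=2\big(\sqrt U-(1+z_i)\big).
\]
Test that $\pm R>0$. Undo the addition, apply Unroot, and add $1-U$.
\end{enumerate}
With $a=z/\delta$ we have $U-(1+z_i)^2=\delta^2(\ell(a)-a_i^2)$. So, given $|a_i|\le1$, the tests in items 2 and 3 express exactly the inequalities of the system. The reference values of the gadgets are those obtained by running the program on the reference fluxes. Untested probe creases between gadgets have reference value $R\ge1$ and are valleys.

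Place the splitting vertices and the right edge of the paper so close to the probe that no creases cross. This gives a crease pattern $(C,\mu)$ on a rectangle.

\medskip
\emph{The choice of $\delta$.} The coefficients and reference values of the program are at most exponential in the input length, with a bound independent of $\delta$. So one $M$ of polynomial bit length serves all gadgets. By \eqref{gate}, there is then an $\eta>0$ of polynomial bit length, also independent of $\delta$, with the following property. Any diagram of a block within $\eta$ of the reference extends, by reflection and by running the program, to a diagram of $C$ that has signs $\mu$ except possibly at the tests in items 2 and 3.

The equations of one block, together with the coordinates from Lemma~\ref{copy}, form a rational quadratic system whose Jacobian at the reference is invertible. We can find these coordinates and the inverse by Gaussian elimination. The contraction proof of the inverse function theorem then gives, in polynomial time, a $\delta$ such that every $z\in[-\delta,\delta]^d$ is attained within $\eta$ of the reference. Hence the whole construction takes polynomial time.

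\medskip
\emph{A solution gives a folding.} If $a$ solves the system, then $z=\delta a$ gives a diagram of $C$ with signs $\mu$. Order the vertices block by block as in Lemma~\ref{copy}, then take the splitting vertices, and then go up the probe. With respect to the outputs, the Jacobian of \eqref{diag} is block triangular, and it is invertible by Lemma~\ref{out}. So the diagram persists analytically as the vertices move. By Lemma~\ref{persist}, $(C,\mu)$ is rigidly foldable at non-zero speeds.

\medskip
\emph{A folding gives a relaxed solution.} Suppose that $(C,\mu)$ is rigidly foldable. Apply Lemma~\ref{avg} to foldings that tend to the unfolded state. Keep only the weights of the creases at the splitting vertices and on or beside the probe, divide them by their largest absolute value, and pass to a convergent subsequence. The limit is non-zero, has weak signs $\mu$, and satisfies \eqref{diag} at the splitting and probe vertices of $C$. Since $\theta_e/\rho_e\to1$, Lemma~\ref{copy} shows that its exit fluxes $y_k\ge0$ are the same in every block. If we assume (iii) instead, the diagram itself has these properties.

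The $y_k$ are not all zero, by Lemma~\ref{out}. The first test uses only Add and gives $By_1\ge\sum_ky_k$, so $y_1>0$. The other tests now show that $a=z/\delta$ solves the relaxed system. By Lemma~\ref{gap}, both problems are $\exists\R$-hard.
\end{proof}

\section{Conclusion}

The bird's foot theorem extends to any number of vertices in the form of the zero-area condition. That condition decides rigid foldability for all generic patterns, and foldability at non-zero speeds for all triangulated ones. It can fail for special patterns with larger faces, and any criterion that covers all patterns is $\exists\R$-hard to check.

Our hard patterns depend on their non-triangular faces, and we do not know the complexity of the assigned problem for triangulated patterns. Our results also concern only the start of the motion. It would be interesting to know how far from the unfolded state a popping and the boundary continue to determine the folding.

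\end{document}
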